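# The structure of $C^*$-algebras of ordinal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $C^*$-algebra of every countable ordinal graph is an inductive limit of $C^*$-algebras of finite directed graphs, and that every ordinal graph algebra has nuclear dimension at most one. With no hypothesis on the ordinal graph, we determine all ideals and compute the $K$-theory. This gives a necessary and sufficient condition for Cuntz-Krieger uniqueness. It also identifies the simple algebras of countable ordinal graphs: up to stable isomorphism, they are exactly the simple AF algebras and the UCT Kirchberg algebras with free $K_1$.

## 1. Introduction

Graph $C^*$-algebras grew out of the work of Cuntz and Krieger [CK], and much of their appeal is that their structure can be read from the graph. Cuntz-Krieger uniqueness holds exactly when every cycle has an entry, and the simple algebras are AF or purely infinite [KPR, Ra]. All ideals are known [HS], and the $K$-groups are the cokernel and kernel of an integer matrix [DT]. Recently Evington, Faurot and Schafhauser proved that the nuclear dimension is at most one [EFS].

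In [J1], Jones introduced ordinal graphs, in which paths have ordinal length, and studied the algebras $\mathcal O(\Lambda)$ which Spielberg's construction [Sp] assigns to them. In [J2] he showed that, under a condition (C), $\mathcal O(\Lambda)$ is obtained by a transfinite tower of Cuntz-Pimsner constructions. He deduced a uniqueness theorem under a stronger condition (S), and suggested that right cancellation could be weakened in other uniqueness theorems.

In this paper we obtain all the results of the first paragraph for ordinal graphs, assuming neither (C) nor (S). Our main result, Theorem 5.1, says that the tower collapses. However long the paths of $\Lambda$ are, $\mathcal O(\Lambda)$ is approximated by quotients of $C^*$-algebras of *finite directed graphs*. It therefore has nuclear dimension at most one, and for countable $\Lambda$ it is an inductive limit of finite graph algebras. The idea is that the paths of length $\omega^\alpha$ span Hilbert spaces on which the shorter paths act, as in the correspondences studied by Kumjian [Ku]. Voiculescu's theorem lets us perturb this action, inside the algebra, until the long paths become ordinary edges.

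The algebras are nevertheless not always Morita equivalent to graph algebras. A path can run around a cycle $h$ infinitely often and then continue, and $h$ permutes these continuations. Theorem 5.3 describes every ideal in terms of the essential spectra of such permutations. Theorem 5.4 deduces an exact uniqueness theorem, extending Szymański's theorem for graphs [Sz1] and superseding [J2, Corollary 5.10]. Theorems 5.6 and 5.8 compute the $K$-theory and classify the simple algebras.

Our proofs do not use groupoids, but several ideas come from that setting. Lemma 4.2 is a compression to isotropy in the manner of [CN]. Proposition 4.5 is an analogue of the Effros-Hahn theorem for amenable Hausdorff groupoids [IW]. It is known that uniqueness can fail for non-Hausdorff groupoids because of a singular ideal [CEPSS], and there are abstract criteria for this ideal to vanish [NS, H1, H2]. These criteria are the closest precedent for Theorem 5.4.

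Section 2 records the results we quote. Section 3 treats paths and cycles in ordinal graphs, and section 4 treats representations. Section 5 contains the main results. Two of them are proved by transfinite induction, and we postpone the inductive steps to section 6.

## 2. Preliminaries

Given $\alpha\in\mathrm{Ord}$, each ordinal is uniquely $\delta=\omega^\alpha\cdot\delta'+[\delta]_\alpha$ with $[\delta]_\alpha<\omega^\alpha$. Since $t+\omega^\alpha=\omega^\alpha$ for $t<\omega^\alpha$, we have
$$[\delta+\epsilon]_\alpha=\begin{cases}[\delta]_\alpha+\epsilon&\epsilon<\omega^\alpha\\ [\epsilon]_\alpha&\epsilon\ge\omega^\alpha.\end{cases}\tag{2.1}$$

Let $E$ be a finite directed graph. An *$E$-family* consists of mutually orthogonal projections $p_u$, indexed by the vertices, and partial isometries $t_e$ with mutually orthogonal ranges, indexed by the edges, such that $t_e^*t_e=p_{s(e)}$ and $t_et_e^*\le p_{r(e)}$. The algebra $\mathcal T(E)$ is universal for $E$-families. Its quotient $C^*(E)$ is obtained by imposing $p_u=\sum_{r(e)=u}t_et_e^*$ whenever the sum is non-empty.

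**Theorem 2.1.** *Let $E$ be a finite directed graph.*

1. *$\mathcal T(E)\cong C^*(E')$ for a finite graph $E'$* [MT].
2. *Let $J$ be an ideal of $C^*(E)$. The quotient by the ideal generated by the vertex projections in $J$ is the algebra of a subgraph* [Ra]. *If $J$ contains no vertex projection, it is generated by its intersections with the algebras $C^*(t_c)\cong C(\mathbb T)$, where $c$ runs over the simple cycles without an entry* [HS].
3. *$C^*(E)$ is semiprojective* [Bl, EK], *and is nuclear and satisfies the UCT* [Ra].
4. *$C^*(E)$ has nuclear dimension at most one* [EFS, Theorem 7.1].

We say $A$ is *approximated* by a class of subalgebras if for every $\varepsilon>0$, every finite subset of $A$ lies within $\varepsilon$ of one of them. An upper bound on nuclear dimension passes to quotients [WZ]. By Arveson's extension theorem, it also passes from approximating subalgebras to $A$. Connecting maps of inductive limits need not be injective.

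**Theorem 2.2** ([Th, Section 3]). *Let $\mathcal S$ be a class of separable weakly semiprojective $C^*$-algebras. If a separable $C^*$-algebra is approximated by subalgebras which are limits of sequences in $\mathcal S$, then it is itself such a limit.*

**Theorem 2.3** (Voiculescu [Vo]; see [Da, Section II.5]). *Let $B$ be a separable unital $C^*$-algebra, and consider unital representations on separable Hilbert spaces.*

1. *For each $\sigma$ there is a direct sum $\sigma'$ of irreducible representations with $\operatorname{rank}\sigma'(b)=\operatorname{rank}\sigma(b)$ for all $b\in B$.*
2. *If $\operatorname{rank}\sigma'(b)=\operatorname{rank}\sigma(b)$ for all $b$, there are unitaries $U_n$ such that, for each $b$, the operators $U_n\sigma'(b)U_n^*-\sigma(b)$ are compact and tend to $0$ in norm.*

**Theorem 2.4** ([Pi], [Ka, Section 8]). *For any $C^*$-correspondence over $A$, the inclusion of $A$ in the Toeplitz algebra is an isomorphism in $K$-theory.*

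## 3. Ordinal Graphs

**Definition 3.1** ([J1]). An *ordinal graph* is a small category $\Lambda$ with a functor $d:\Lambda\to\mathrm{Ord}$ such that each $e\in\Lambda$ has, for every $\alpha\le d(e)$, a unique factorization $e=fg$ with $d(f)=\alpha$.

We put $\Lambda^\alpha=d^{-1}(\alpha)$ and $\Lambda_\alpha=\{e:d(e)<\omega^\alpha\}$, so $\Lambda_0$ is the set of vertices. If $q=pe$, we write $p\le q$ and $e=p^{-1}q$. Paths $p,q$ are *orthogonal*, written $p\perp q$, if neither $p\le q$ nor $q\le p$.

**Definition 3.2** ([Sp, J1]). The algebra $\mathcal T(\Lambda)$ is universal for families $\{T_e:e\in\Lambda\}$ satisfying
$$T_e^*T_e=T_{s(e)},\qquad T_eT_f=T_{ef}\ \text{ if }s(e)=r(f),\qquad T_e^*T_f=0\ \text{ if }e\perp f.$$
Put $P_e=T_eT_e^*$. A finite set $F\subseteq v\Lambda$ is *exhaustive* if no path in $v\Lambda$ is orthogonal to all its members. The algebra $\mathcal O(\Lambda)$ is the quotient in which $T_v=\bigvee_{e\in F}P_e$ for all such $F$.

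Both algebras are densely spanned by the elements $T_pT_q^*$ with $s(p)=s(q)$. A vertex $v$ is *$\alpha$-regular* if $v\Lambda^{\omega^\alpha}$ is finite and $s(e)\Lambda^{\omega^\alpha}\ne\emptyset$ for all $e\in v\Lambda_\alpha$.

**Theorem 3.3** ([J1, Proposition 4.20], [J2, Lemma 3.5]). *The kernel of $\mathcal T(\Lambda)\to\mathcal O(\Lambda)$ is generated by the projections $T_v-\sum_{g\in v\Lambda^{\omega^\alpha}}P_g$ for $\alpha$-regular $v$. If $v$ is $\alpha$-regular and $e\in v\Lambda_\alpha$, then $s(e)$ is $\beta$-regular for all $\beta\le\alpha$.*

A *ray* is a non-empty totally ordered set of paths which is closed under taking prefixes. The set of rays is the space $\Lambda^*$ of [J2]. The members of a ray $x$ have a common range $r(x)$, and their lengths form an ordinal $L(x)$. The rays $px$, for $s(p)=r(x)$, and $p^{-1}x$, for $p\in x$, are defined in the obvious way, and $L(px)=d(p)+L(x)$.

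We call $p^{-1}x$ a *tail* of $x$, and write $x\sim y$ if $x$ and $y$ have a common tail. This is an equivalence relation. A union of classes $[x]$ is called *invariant*. The *level* of $x$ is the unique $\alpha$ for which $L(x)=\omega^\alpha\cdot\delta+\omega^\alpha$ for some $\delta$. It depends only on $[x]$.

Give $\Lambda^*\subseteq\{0,1\}^\Lambda$ the product topology. The sets $Z(p)=\{x:p\in x\}$ are compact and open, and the sets $Z(p)\setminus\bigcup_{i=1}^nZ(pq_i)$ form a basis. For each ray $x$ there is a representation $\pi_x$ of $\mathcal T(\Lambda)$ on $\ell^2([x])$, in which $T_p\delta_y=\delta_{py}$ if $s(p)=r(y)$, and $T_p\delta_y=0$ otherwise.

The algebra $D=\overline{\mathrm{span}}\{P_p\}$ is commutative. A character $\chi$ of $D$ is determined by the ray $\{p:\chi(P_p)=1\}$, and the representations $\pi_x$ show that every ray occurs. Thus $D=C_0(\Lambda^*)$ and $P_p=1_{Z(p)}$. Conjugation by $T_p$ implements $y\mapsto py$. Hence every ideal $I$ satisfies $I\cap D=C_0(\Lambda^*\setminus Y_I)$ for a closed invariant set $Y_I$.

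The *boundary* $\partial\Lambda$ consists of the rays $x$ such that $L(p^{-1}x)>\omega^\alpha$ whenever $p\in x$ and $s(p)$ is $\alpha$-regular. It is the common zero set of the conjugates, by the $T_p$, of the projections in Theorem 3.3, so it is closed. It is invariant, contains the maximal rays, and meets every $Z(p)$ [J2, Lemmas 3.10 and 3.11]. It follows that the ideals of $\mathcal O(\Lambda)$ correspond to the ideals $I$ of $\mathcal T(\Lambda)$ with $Y_I\subseteq\partial\Lambda$, and that $D$ has image $C_0(\partial\Lambda)$ in $\mathcal O(\Lambda)$.

**Lemma 3.4.** *Every non-empty open subset of $\partial\Lambda$ contains a set $Z(p)\cap\partial\Lambda$. Hence an invariant subset of $\partial\Lambda$ is dense if and only if it meets $Z(v)$ for every vertex $v$.*

*Proof.* If $Z(p)\setminus\bigcup_iZ(pq_i)$ meets $\partial\Lambda$, its indicator function is non-zero in $\mathcal O(\Lambda)$, so $\{q_i\}$ is not exhaustive. Choose $e\in s(p)\Lambda$ orthogonal to every $q_i$. Then the set contains $Z(pe)$. An invariant set meets $Z(p)$ exactly when it meets $Z(s(p))$. ∎

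**Definition 3.5.** A *cycle* at $v$ is a path $h\in v\Lambda v$ with $d(h)>0$. It defines a ray $h^\omega=\{p:p\le h^n\text{ for some }n\}$, with $L(h^\omega)=d(h)\cdot\omega$.

1. An *entry* to $h$ is a path in $v\Lambda$ orthogonal to $h$.
2. A ray $y\in Z(v)$ *leaves* $h$ if $h^\omega\not\subseteq y$.
3. An *end* of $h$ is a path of length $d(h)\cdot\omega$ which extends every $h^n$. The map $g\mapsto hg$ permutes the set $\operatorname{End}(h)$ of ends.
4. The cycle is *critical* if it has no entry, $\operatorname{End}(h)$ is empty or infinite, and there is $n\ge1$ with $h^ng=g$ for all ends $g$.

A ray is *periodic* if it is equivalent to some $h^\omega$, and *aperiodic* otherwise.

A directed graph has no ends, so its critical cycles are those without an entry. In general, each path in $v\Lambda$ belongs to $h^\omega$, or is orthogonal to some $h^n$, or extends exactly one end. If $h$ has no entry, then by induction neither does $h^n$.

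**Lemma 3.6.** *Let $h$ be a cycle at $v$.*

1. *If $y$ leaves $h$, the rays $h^ny$ are distinct and converge to $h^\omega$. If $g_n$ are distinct ends and $y_n\in Z(g_n)$, then $y_n\to h^\omega$.*
2. *If $h$ has an entry, then some boundary ray leaves $h$, $h^\omega\in\partial\Lambda$, and $T_v$ is infinite in $\mathcal O(\Lambda)$.*
3. *If $h$ has no entry, then no boundary ray leaves $h$. Moreover $h^\omega\notin\partial\Lambda$ if and only if $\operatorname{End}(h)$ is finite and non-empty, and then $T_v=\sum_{g\in\operatorname{End}(h)}P_g$ in $\mathcal O(\Lambda)$.*

*Proof.* (1) If $j$ is largest with $h^j\in y$, then $n+j$ is largest with $h^{n+j}\in h^ny$. Hence these rays are distinct and contain no end. Both limits are now checked on the three kinds of path listed above.

(2) For an entry $e$, any $y\in Z(e)\cap\partial\Lambda$ leaves $h$, so (1) applies. Also $0\ne P_e\le T_v-P_h$.

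(3) Each $\{h^n\}$ is exhaustive, which gives the first claim. If there are no ends, $h^\omega$ is maximal. If there are infinitely many, $h^\omega\in\partial\Lambda$ by (1). Otherwise $\operatorname{End}(h)$ is a finite exhaustive set disjoint from $h^\omega$. ∎

A path of length $\omega^\beta\cdot m$, with $1\le m<\omega$, is a word of $m$ letters from $\Lambda^{\omega^\beta}$. A cycle is *primitive* if it is such a word and is not a power of a shorter word. In that case the infinite word $hhh\cdots$ is fixed by the shift through $j$ letters only when $m$ divides $j$.

**Lemma 3.7.** *Every cycle factors as $k=pq$, where $qp=h^j$ for a primitive cycle $h$. We have $k^\omega\sim h^\omega$, and $h$ is critical if $k$ is.*

*Proof.* Write $d(k)=\omega^\beta\cdot m+\epsilon$ with $1\le m<\omega$ and $\epsilon<\omega^\beta$, and let $d(p)=\omega^\beta\cdot m$. Then $d(qp)=\omega^\beta\cdot m$, so $qp$ is a power of a primitive cycle $h$, and $k^\omega=ph^\omega$. If $e$ is an entry to $h$, then $pe$ is an entry to $k^2$. Finally, $g\mapsto pg$ is a bijection $\operatorname{End}(h)\to\operatorname{End}(k)$ which intertwines $h^j$ and $k$. ∎

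We fix a set $\mathcal C$ of primitive cycles such that each periodic class contains $h^\omega$ for exactly one $h\in\mathcal C$. It may be chosen to contain any given primitive cycle.

## 4. Representations

Let $h\in\mathcal C$ have length $\omega^\beta\cdot m$. For $y\sim h^\omega$ and $s(p)=r(y)$, let $c(p,y)$ be the coefficient of $\omega^\beta$ in the Cantor normal form of $d(p)$ if $L(y)=\omega^{\beta+1}$, and let $c(p,y)=0$ if $L(y)>\omega^{\beta+1}$. By (2.1), $c(pq,y)=c(p,qy)+c(q,y)$. Given $z\in\mathbb T$, choose $\zeta$ with $\zeta^m=z$. Then $T_p\delta_y=\zeta^{c(p,y)}\delta_{py}$ defines a representation $\pi_{h,z}$ on $\ell^2([h^\omega])$, in which $T_h\delta_{h^\omega}=z\delta_{h^\omega}$.

**Definition 4.1.** The *standard representations* are the $\pi_x$ for aperiodic $x$, and the $\pi_{h,z}$ for $h\in\mathcal C$ and $z\in\mathbb T$. Their vector states at $\delta_x$ and $\delta_{h^\omega}$ are denoted $\varphi_x$ and $\varphi_{h,z}$. A state of $\mathcal T(\Lambda)$ is *local at $x$* if its restriction to $D$ is evaluation at $x$.

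Standard representations are irreducible, since $D$ separates the basis vectors and the $T_pT_q^*$ move them transitively. A state which is local at $x$ satisfies $\varphi(a)=\varphi(1_Ua1_U)$ for every compact open $U\ni x$.

**Lemma 4.2.**

1. *If $x$ is aperiodic, then $\|1_Ua1_U-\varphi_x(a)1_U\|\to0$ as $U$ shrinks to $x$. In particular $\varphi_x$ is the only local state at $x$.*
2. *For $h\in\mathcal C$, the map $z\mapsto\varphi_{h,z}$ is weak\* continuous. A local state at $h^\omega$ is determined by its values on the powers of $T_h$, and equals $\int\varphi_{h,z}\,d\mu(z)$ for a probability measure $\mu$.*

*Proof.* Consider $a=T_pT_q^*$. Unless $p,q\in x$ and $p^{-1}x=q^{-1}x$, we have $1_Ua1_U=0$ for small $U$. So let $y=p^{-1}x=q^{-1}x$. Taking adjoints if necessary, assume $p=qk$, so that $ky=y$. For each $u\in y$,
$$aP_{qu}=T_{pu}T_{qu}^*.$$

Suppose $x$ is aperiodic. We claim $ku=u$ for some $u\in y$. This is clear if $k$ is a vertex. Otherwise $y$ properly contains $k^\omega$, so it contains an end $u$ of $k$, and $ku\in y$ has the same length as $u$. Thus $aP_{qu}=P_{qu}$, and (1) follows by linearity and density.

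Suppose $x=h^\omega$, with $d(h)=\omega^\beta\cdot m$. Choose $u$ of positive length with $qu=h^n$. Then $d(u)$ and $d(pu)$ are multiples of $\omega^\beta$, and $(pu)^{-1}x=(qu)^{-1}x=x$. By primitivity $pu=h^{n+j}$ for some $j\ge0$, so $aP_{h^n}=T_h^jP_{h^n}$. This proves the continuity and the determination statement. The GNS vector of a local state $\varphi$ is fixed by every $P_{h^n}$, so it lies in the unitary part of the Wold decomposition of $T_h$. Hence $\varphi(T_h^j)=\int z^j\,d\mu$ for some $\mu$. ∎

For an ideal $I$ of $\mathcal T(\Lambda)$ and $h\in\mathcal C$, put $\Theta_I(h)=\{z:I\subseteq\ker\pi_{h,z}\}$.

**Corollary 4.3.** *For aperiodic $x$, we have $I\subseteq\ker\pi_x$ if and only if $x\in Y_I$. The set $\Theta_I(h)$ is closed, and it is non-empty if and only if $h^\omega\in Y_I$.*

*Proof.* By extension of states, $x\in Y_I$ exactly when some local state at $x$ vanishes on $I$. If $\int\varphi_{h,z}\,d\mu$ vanishes on $I$, then by positivity and continuity so does $\varphi_{h,z}$ for all $z\in\operatorname{supp}\mu$. ∎

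**Lemma 4.4.** *If $\Lambda$ is countable, every primitive ideal of $\mathcal T(\Lambda)$ is the kernel of a standard representation.*

*Proof.* Let $\rho$ be irreducible on $H$, and write $T_p$ for $\rho(T_p)$. Let $Q$ be the spectral measure of $\rho|_D$, with support $Y=Y_{\ker\rho}$. For Borel $B\subseteq Z(s(p))$ we have $T_pQ(B)T_p^*=Q(pB)$. Hence $Q$ takes the value $0$ or $1$ on each invariant Borel set.

If $Q$ has an atom, it has one at an aperiodic ray or at some $h^\omega$ with $h\in\mathcal C$. A unit vector there gives a pure local state. By Lemma 4.2, $\rho$ is equivalent to a standard representation.

Suppose $Q$ has no atoms. The periodic rays and the rays of level $0$ form a countable set. Only countably many values of $L$ occur, and each set $\{x:L(x)>\gamma\}$ is open. So $Q$ is concentrated on the aperiodic rays in $Y$ of a single level $\alpha>0$. Let $\Omega$ be the set of such rays with $L(y)=\omega^\alpha$. We claim that
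$$\|\rho(a)\|\le\sup_{y\in\Omega}\|\pi_y(a)\|\qquad(a\in\mathcal T(\Lambda)).\tag{4.1}$$

If $\alpha=\beta+1$, put $R_n=\{\omega^\beta\cdot j:n<j\le2n\}$. If $\alpha$ is a limit, choose $\beta_n\uparrow\alpha$ and put $R_n=\{\omega^{\beta_n}\}$. Write $|p|=[d(p)]_\alpha$ and $S_n=\{p:|p|\in R_n\}$. For each $t<\omega^\alpha$, a ray $x$ of level $\alpha$ has exactly one member $p$ with $|p|=t$ and $L(p^{-1}x)=\omega^\alpha$. Therefore $\sum_{p\in S_n}T_pQ(\Omega)T_p^*=(\#R_n)1$, and
$$V_n\xi=(\#R_n)^{-1/2}\sum_{p\in S_n}\delta_p\otimes Q(\Omega)T_p^*\xi$$
defines an isometry $H\to\ell^2(\Lambda)\otimes H$.

Let $\lambda$ be the representation on $\ell^2(\Lambda)$ by left multiplication, and let $b=T_eT_f^*$ with $s(e)=s(f)$. Then
$$V_n^*(\lambda(b)\otimes1)V_n=T_e\Big(\frac1{\#R_n}\sum_{u\,:\,eu,\,fu\in S_n}T_uQ(\Omega)T_u^*\Big)T_f^*.$$
The middle factor is the $Q$-integral of a function $m_n\le1$ on the rays $x\in Z(s(e))$ of level $\alpha$. Take $n$ so large that $|e|,|f|<\min R_n$. By (2.1), $m_n(x)=1$ if $L(x)>\omega^\alpha$. If $L(x)=\omega^\alpha$, then
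$$m_n(x)=\#\{t:|e|+t\in R_n\text{ and }|f|+t\in R_n\}\,/\,\#R_n .$$
This is $1$ in the limit case and $1-O(1/n)$ in the successor case. Hence $V_n^*(\lambda(b)\otimes1)V_n\to\rho(b)$ in norm.

Now fix $y\in\Omega$ and put $v=r(y)$. We need a cancellation property. Suppose $qy=q'y$, where $|q|=|q'|$ in the limit case, and $|q|,|q'|$ are multiples of $\omega^\beta$ in the successor case. Then $q=q'$. Indeed, we may assume $q'=qk$, so that $ky=y$ and $d(k)<\omega^\alpha$. In the limit case $d(k)=0$. In the successor case $d(k)$ is a multiple of $\omega^\beta$, and $d(k)>0$ would force $y=k^\omega$.

In particular $p\mapsto py$ is injective on $S_nv$. For $p,q\in S_nv$ we claim
$$\lambda(b)\delta_p=\delta_q\iff\pi_y(b)\delta_{py}=\delta_{qy}.$$
The forward implication is clear. Conversely, $f\in py$ and $|f|<|p|$ imply $p=fu$ with $d(u)>0$, and then $euy=qy$. By (2.1), $|eu|$ equals $\omega^{\beta_n}$ in the limit case and is a multiple of $\omega^\beta$ in the successor case. So $eu=q$.

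Thus if $a$ is a finite linear combination of such elements $b$ and $n$ is large, then for every $y\in\Omega$ the compression of $\lambda(a)$ to $\ell^2(S_nr(y))$ is unitarily equivalent to a compression of $\pi_y(a)$. The range of $V_n$ lies in $\bigoplus_{v\in r(\Omega)}\ell^2(S_nv)\otimes H$, and $\lambda$ preserves sources. This proves (4.1).

Each of the countably many basic open sets meeting $Y$ has saturation of full measure. So some $y\in\Omega$ has its class dense in $Y$. By Corollary 4.3, $\ker\rho\subseteq\ker\pi_y\subseteq\ker\pi_{y'}$ for all $y'\in\Omega$. By (4.1), $\ker\rho=\ker\pi_y$. ∎

**Proposition 4.5.** *For any ordinal graph, every ideal $I$ of $\mathcal T(\Lambda)$ is an intersection of kernels of standard representations.*

*Proof.* Let $a\in\mathcal T(\Lambda)/I$ be positive and non-zero. Consider the countable subcategories $\Gamma\subseteq\Lambda$ such that $p,pq\in\Gamma$ implies $q\in\Gamma$. Every countable set of paths lies in one. Each is an ordinal graph, where the length of $e$ is the order type of $\{p\in\Gamma:p<e\}$. So the images of the $T_e$ with $e\in\Gamma$ generate a quotient $A_\Gamma$ of $\mathcal T(\Gamma)$, and $a\in A_\Gamma$ for all large $\Gamma$.

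By Lemma 4.4, a basis vector in a suitable standard representation gives a state $\varphi_\Gamma$ of $A_\Gamma$ with $\varphi_\Gamma(a)>0$ and $\varphi_\Gamma(P_p)\in\{0,1\}$ for $p\in\Gamma$. Any countably many $\Gamma$ have an upper bound, so for some $n$ we have $\varphi_\Gamma(a)\ge1/n$ cofinally. Extend these states to $\mathcal T(\Lambda)/I$ and take a weak\* cluster point $\varphi$. Then $\varphi(a)>0$ and $\varphi(P_p)\in\{0,1\}$ for all $p$, so $\varphi$ is a local state at some ray $x$.

If $x$ is aperiodic, then $\pi_x$ kills $I$ but not $a$. Otherwise $x=ph^\omega$ for some $p$ and some $h\in\mathcal C$. The state $\varphi(T_p\,\cdot\,T_p^*)$ is local at $h^\omega$ and is positive on $T_p^*aT_p$. By Lemma 4.2, some $\pi_{h,z}$ kills $I$ but not $a$. ∎

**Definition 4.6.** Let $Y\subseteq\Lambda^*$ be invariant and $h\in\mathcal C$. If some ray in $Y$ leaves $h$, put $\Sigma_h(Y)=\mathbb T$. Otherwise, let $\Sigma_h(Y)$ be the essential spectrum of the unitary $\delta_g\mapsto\delta_{hg}$ on $\ell^2(\operatorname{End}_Y(h))$, where
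$$\operatorname{End}_Y(h)=\{g\in\operatorname{End}(h):Z(g)\cap Y\neq\emptyset\}.$$

This essential spectrum is $\mathbb T$ unless the orbits of $h$ have bounded finite size. In that case it consists of the $n$-th roots of unity, for those $n$ which are the size of infinitely many orbits.

**Lemma 4.7.** *Let $\rho$ be a direct sum of standard representations and $Y$ the union of their classes. For $h\in\mathcal C$, let $\Theta$ be the closure of the set of $z$ for which $\pi_{h,z}$ is a summand. Then $\Theta_{\ker\rho}(h)=\Theta\cup\Sigma_h(Y)$.*

*Proof.* Put $v=r(h)$ and $u=\rho(T_h)$. The range of $\rho(T_v)$ is the sum of three subspaces reducing $u$. They are spanned by the $\delta_y$ such that $y$ leaves $h$, equals $h^\omega$, or contains an end. On the second, $u$ has spectrum $\Theta$. On the third, $u\rho(T_g)\eta=\rho(T_{hg})\eta$. So over each orbit in $\operatorname{End}_Y(h)$, the operator $u$ is a direct sum of copies of the permutation unitary of that orbit.

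Clearly $\Theta\subseteq\Theta_{\ker\rho}(h)$. Let $z\in\Sigma_h(Y)$. If $y\in Y$ leaves $h$, put $\xi_n=n^{-1/2}\sum_{j=1}^nz^{-j}u^j\delta_y$. Otherwise, choose a weakly null sequence of unit approximate eigenvectors $c_n\in\ell^2(\operatorname{End}_Y(h))$ for $z$, and put
$$\xi_n=\sum_gc_n(g)\rho(T_g)\eta_{s(g)},$$
where $\eta_w$ is a unit vector in the range of $\rho(T_w)$. In both cases $\|\xi_n\|=1$ and $\|u\xi_n-z\xi_n\|\to0$. On $D$ the vector states converge to evaluation at $h^\omega$. In the first case this follows from Lemma 3.6(1). In the second it holds because each $P_p$ with $p\notin h^\omega$ is orthogonal to all but at most one $P_g$. By Lemma 4.2 any cluster point is $\varphi_{h,z}$, which therefore vanishes on $\ker\rho$.

Now let $z\notin\Theta\cup\Sigma_h(Y)$. The first subspace is then zero. The orbits have bounded size, and only finitely many have a size $n$ with $z^n=1$. Let $F$ be the union of these orbits, and $P=T_v-\sum_{g\in F}P_g$. Then $\rho(P)$ reduces $u$, and $z$ is not in the spectrum of the restriction. So for some $\varepsilon>0$,
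$$\rho\big(P(T_h-z)^*(T_h-z)P\big)\ge\varepsilon\rho(P).$$
This inequality fails in $\pi_{h,z}$ at $\delta_{h^\omega}$. Hence $\ker\rho\not\subseteq\ker\pi_{h,z}$. ∎

## 5. Main Results

**Theorem 5.1.** *Let $\Lambda$ be an ordinal graph, and let $A$ be $\mathcal O(\Lambda)$ or any other quotient of $\mathcal T(\Lambda)$.*

1. *$A$ is approximated by subalgebras which are quotients of $C^*$-algebras of finite directed graphs.*
2. *$A$ has nuclear dimension at most one.*
3. *If $\Lambda$ is countable, $A$ is the inductive limit of a sequence of $C^*$-algebras of finite directed graphs. In particular it satisfies the UCT.*

*Proof.* For (1) we may assume $A=\mathcal T(\Lambda)$. Let $A_\alpha=C^*(T_e:e\in\Lambda_\alpha)$. We prove the following statement by transfinite induction.

> $(*_\alpha)$ For all finite $F\subseteq\Lambda_\alpha$, finite $W\subseteq\Lambda_0$ and $\varepsilon>0$, there are a finite graph $E$ and an $E$-family $(p,t)$ in $A_\alpha$ such that each $T_w$ with $w\in W$ is a sum of some of the $p_u$, and each $T_e$ with $e\in F$ has distance less than $\varepsilon$ from $C^*(p,t)$.

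For $\alpha=0$, take a graph with no edges. For a limit ordinal $\alpha$, a finite subset of $\Lambda_\alpha$ lies in some earlier $\Lambda_\beta$. The successor step is Proposition 6.2. Since $\Lambda=\Lambda_\alpha$ for large $\alpha$, parts (1) and (2) follow from Theorem 2.1.

For (3), by Theorems 2.1 and 2.2 it suffices to show that each quotient $C^*(E)/J$, with $E$ finite, is a limit of finite graph algebras. We may assume $J$ contains no vertex projection. Let $c_1,\dots,c_k$ be the simple cycles without an entry, taken up to rotation and based at $v_1,\dots,v_k$. Form $E'$ by deleting, for each $i$, the unique edge with range $v_i$.

For unital commutative $C^*$-algebras $B_i$, let $G(B_1,\dots,B_k)$ be universal for a representation of $C^*(E')$ together with unital homomorphisms from the $B_i$ into the corners at the $p_{v_i}$. Then $G(C(\mathbb T),\dots,C(\mathbb T))=C^*(E)$, with $t_{c_i}$ generating the $i$-th circle algebra. By Theorem 2.1(2), $C^*(E)/J=G(C(\Theta_1),\dots,C(\Theta_k))$ for non-empty closed sets $\Theta_i\subseteq\mathbb T$.

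If $B_i=C(\mathbb T)^{n_i}$, then $G(B_1,\dots,B_k)$ is a finite graph algebra. To see this, split $v_i$ into $n_i$ vertices, each with a loop, and split the edges with source $v_i$ accordingly. A proper closed subset of $\mathbb T$ is a decreasing intersection of finite unions of disjoint closed arcs, and an arc is a retract of a circle. So each $C(\Theta_i)$ is a unital inductive limit of algebras $C(\mathbb T)^n$. Since $G$ preserves inductive limits, we are done. ∎

We turn to the ideals.

**Definition 5.2.** An *admissible pair* $(Y,\Theta)$ consists of a closed invariant set $Y\subseteq\Lambda^*$ and closed sets $\Theta(h)\subseteq\mathbb T$, for $h\in\mathcal C$, such that $\Sigma_h(Y)\subseteq\Theta(h)$, and $\Theta(h)\ne\emptyset$ exactly when $h^\omega\in Y$.

**Theorem 5.3.** *For every ordinal graph, $I\mapsto(Y_I,\Theta_I)$ is an order-reversing bijection from the ideals of $\mathcal T(\Lambda)$ onto the admissible pairs. The ideals of $\mathcal O(\Lambda)$ correspond to the pairs with $Y\subseteq\partial\Lambda$.*

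*Proof.* For a pair $(Y,\Theta)$, let $\rho_{Y,\Theta}$ be the direct sum of the $\pi_x$ for aperiodic $x\in Y$ and the $\pi_{h,z}$ for $z\in\Theta(h)$. By Proposition 4.5 and Corollary 4.3, $I=\ker\rho_{Y_I,\Theta_I}$, and the classes occurring in this representation have union $Y_I$. So the map is injective, and its values are admissible by Lemma 4.7. Conversely, if $(Y,\Theta)$ is admissible and $I=\ker\rho_{Y,\Theta}$, then $Y_I=Y$, and $\Theta_I=\Theta$ by Lemma 4.7. Both maps reverse inclusion. ∎

For countable $\Lambda$, Lemma 4.4 lists the primitive ideals, and Corollary 4.3 and Lemma 4.7 give the closure of any set of them.

**Theorem 5.4.** *A homomorphism $\pi$ on $\mathcal O(\Lambda)$ is injective if and only if*

1. *$\pi(T_v)\neq0$ for every vertex $v$, and*
2. *the spectrum of $\pi(T_k)$ contains $\mathbb T$ for every critical cycle $k$.*

*Condition (1) alone implies injectivity if and only if $\Lambda$ has no critical cycle.*

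*Proof.* By Lemma 3.6, a cycle $h\in\mathcal C$ is critical exactly when $h^\omega\in\partial\Lambda$ and $\Sigma_h(\partial\Lambda)\ne\mathbb T$.

The $T_v$ are non-zero in $\mathcal O(\Lambda)$. Let $k=pq$ be critical, with $qp=h^j$ as in Lemma 3.7, and choose $\mathcal C$ to contain $h$. The representations $\pi_{h,z}$ show that the spectrum of $T_qT_p=T_h^j$ contains $\mathbb T$. Hence so does that of $T_k=T_pT_q$. This proves necessity.

Suppose (1) and (2) hold, and let $I$ be the kernel of $\pi$ on $\mathcal T(\Lambda)$. By Lemma 3.4, $Y_I=\partial\Lambda$. Let $h\in\mathcal C$ with $h^\omega\in\partial\Lambda$. If $h$ is not critical, then $\Theta_I(h)=\mathbb T$ by admissibility. If $h$ is critical, apply the decomposition in the proof of Lemma 4.7 to $\rho_{Y_I,\Theta_I}$. It shows that the spectrum of $\pi(T_h)$ is the union of the closed set $\Theta_I(h)$ and a finite set. So again $\Theta_I(h)=\mathbb T$, and $\pi$ is injective by Theorem 5.3.

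Finally, if there is a critical cycle, we may assume that some $h\in\mathcal C$ is critical. In the pair for the zero ideal of $\mathcal O(\Lambda)$, replace $\Theta(h)=\mathbb T$ by the finite set $\Sigma_h(\partial\Lambda)\cup\{1\}$. The new pair is admissible, and gives a non-zero ideal containing no $T_v$. ∎

**Example 5.5.** Let $\Lambda$ be the monoid generated by $h,g_1,g_2,\dots$ with relations $hg_i=g_i$, where $d(h)=1$ and $d(g_i)=\omega$. By Lemma 3.4 every class in $\partial\Lambda$ is dense, and in particular the aperiodic rays are dense. Every word in the $g_i$ has an entry, but $h$ is critical, with $\Sigma_h(\partial\Lambda)=\{1\}$. So the proper ideals of $\mathcal O(\Lambda)$ correspond to the open subsets of $\mathbb T\setminus\{1\}$. Thus, without right cancellation, density of the aperiodic rays does not imply uniqueness.

This algebra is not Morita equivalent to any graph algebra. Its ideal lattice has no compact elements other than the two trivial ones, so every vertex projection of such a graph algebra would be full. The graph algebra would then be simple or Morita equivalent to $C(\mathbb T)$, and neither has this ideal lattice.

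Next we compute $K$-theory. A *line* of level $\alpha$ is a ray $x$ with $L(x)=\omega^\alpha$ such that $r(x)$ is $\alpha$-regular and $r(x)\Lambda_\alpha=x$. Put
$$\Delta_x=T_{r(x)}-\sum_{g\in r(x)\Lambda^{\omega^\alpha}}P_g.$$
By Lemma 6.3, every class outside $\partial\Lambda$ contains a line. Choose one line from each such class. If $h=g_1\cdots g_m\in\mathcal C$ is written as a word and $h^\omega\notin\partial\Lambda$, the same lemma shows that the rays $x_j(h)=\{p:p<g_j\}$ are lines. For each such $h$, discard the chosen line equivalent to $x_1(h)$. Let $\mathcal R$ be the set of chosen lines which remain. For a directed graph, $\mathcal R$ is the set of regular vertices.

**Theorem 5.6.** *For any ordinal graph, define a map of free abelian groups $M:\mathbb Z\mathcal R\to\mathbb Z\Lambda_0$ by*
$$M(x)=r(x)-\sum_{g\in r(x)\Lambda^{\omega^\alpha}}s(g)\qquad(x\text{ of level }\alpha).$$
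*Then $K_0(\mathcal O(\Lambda))\cong\operatorname{coker}M$, with $[T_v]$ corresponding to $v$, and $K_1(\mathcal O(\Lambda))\cong\ker M$. In particular $K_1(\mathcal O(\Lambda))$ is free.*

*Proof.* Following [J2, Section 4], but over $\mathcal T(\Lambda_\alpha)$, form the correspondence $\bigoplus_{g\in\Lambda^{\omega^\alpha}}T_{s(g)}\mathcal T(\Lambda_\alpha)$ with left action $T_k\delta_g=\delta_{kg}$. A representation of it amounts to a representation of $\mathcal T(\Lambda_\alpha)$ together with elements $T_g$ satisfying three conditions:

- $T_g^*T_{g'}=\delta_{g,g'}T_{s(g)}$;
- $T_kT_g=T_{kg}$ if $s(k)=r(g)$;
- $T_k^*T_g=0$ if $k\perp g$.

Each path in $\Lambda_{\alpha+1}$ is uniquely $g_1\cdots g_nk$ with $g_i\in\Lambda^{\omega^\alpha}$ and $k\in\Lambda_\alpha$. The products $T_{g_1}\cdots T_{g_n}T_k$ satisfy the relations of Definition 3.2; for the third relation, cancel the common initial letters. Hence the Toeplitz algebra of the correspondence is $\mathcal T(\Lambda_{\alpha+1})$. At a limit ordinal, $\mathcal T(\Lambda_\alpha)$ is the inductive limit of the earlier algebras. By Theorem 2.4 and induction, $K_0(\mathcal T(\Lambda))=\mathbb Z\Lambda_0$ and $K_1(\mathcal T(\Lambda))=0$.

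Let $I$ be the kernel of $\mathcal T(\Lambda)\to\mathcal O(\Lambda)$. By Proposition 6.4, $K_1(I)=0$ and $K_0(I)$ has basis $\{[\Delta_x]:x\in\mathcal R\}$. The inclusion of $I$ induces $M$, and the six-term sequence finishes the proof. ∎

**Proposition 5.7.** *$\mathcal O(\Lambda)$ is approximated by finite-dimensional subalgebras if and only if $\partial\Lambda$ contains no periodic ray. For countable $\Lambda$, the nuclear dimension is $0$ in this case and $1$ otherwise.*

*Proof.* Suppose there is no periodic boundary ray. By Lemma 3.6, each cycle $k$ has no entry and a finite non-empty set of ends, and $T_k=\sum_{g\in\operatorname{End}(k)}T_{kg}T_g^*$. Let $k,l$ be cycles at $v$. If $d(k)\cdot\omega=d(l)\cdot\omega$, then $k^\omega=l^\omega$, so they have the same ends. If $d(k)\cdot\omega<d(l)\cdot\omega$, every end of $k$ lies in $l^\omega$, so there is only one, and $T_k=T_v$. Thus the $T_k\ne T_v$ are given by permutations of a single finite set, and $\{T_k:k\in v\Lambda v\}$ is finite.

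Let $F\subseteq\Lambda$ be finite, with set of endpoints $V$. Call $p^{-1}q$ a *segment* if $p\le q\le e\in F$ and $s(p),s(q)\in V$. Two prefixes of $e$ with the same source differ by a closed path, so the segments give only finitely many operators. Let $\Gamma$ be the category they generate. Then $p,pq\in\Gamma$ implies $q\in\Gamma$. Each member of $\Gamma$ is a product of fewer than $\#V$ segments, interspersed with closed paths based in $V$. Hence $\{T_pT_q^*:p,q\in\Gamma\}$ is finite. It spans a $*$-algebra containing $T_e$ for all $e\in F$.

Conversely, suppose $h\in\mathcal C$ and $h^\omega\in\partial\Lambda$. If any cycle has an entry, $\mathcal O(\Lambda)$ has an infinite projection and we are done. Assume none does, and put $v=r(h)$. A ray in $[h^\omega]\cap Z(v)$ has the form $kh^\omega$ with $k\in v\Lambda v$. If $k$ extended an end of $h$, there would be infinitely many ends, and any other end would be an entry to $k$. So $k\in h^\omega$. Then $kh^\omega$ has the same length as $h^\omega$ and does not leave $h$, so it equals $h^\omega$. Thus each $\pi_{h,z}(T_v)$ has rank one, and the states $\varphi_{h,z}$ define a homomorphism of $T_v\mathcal O(\Lambda)T_v$ onto $C(\mathbb T)$. This rules out finite-dimensional approximation.

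The last claim follows from Theorem 5.1, since the separable algebras of nuclear dimension zero are the AF algebras [WZ]. ∎

Call $\Lambda$ *cofinal* if for all $v\in\Lambda_0$ and $x\in\partial\Lambda$ there is $p\in x$ with $v\Lambda s(p)\ne\emptyset$.

**Theorem 5.8.** *For non-empty $\Lambda$, the algebra $\mathcal O(\Lambda)$ is simple if and only if $\Lambda$ is cofinal and has no critical cycle. If in addition $\Lambda$ is countable, then $\mathcal O(\Lambda)$ is a UCT Kirchberg algebra when some cycle has an entry, and is AF otherwise. Up to stable isomorphism, the algebras so obtained are exactly the simple AF algebras and the UCT Kirchberg algebras with free $K_1$.*

*Proof.* By Lemma 3.4, $\Lambda$ is cofinal exactly when every class in $\partial\Lambda$ is dense. So the simplicity criterion follows from Theorems 5.3 and 5.4. Assume now that $\mathcal O(\Lambda)$ is simple and $\Lambda$ is countable. Cofinality gives $w\Lambda r(h)\neq\emptyset$ for every vertex $w$ and every cycle $h$ with $h^\omega\in\partial\Lambda$.

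Suppose no cycle has an entry. If $h^\omega\in\partial\Lambda$, then $h$ has infinitely many ends, since it is not critical. Take an end $g$ and $p\in s(g)\Lambda r(h)$. Any other end is an entry to the cycle $gp$, a contradiction. So $\mathcal O(\Lambda)$ is AF by Proposition 5.7.

Suppose $h$ has an entry. Each $T_w$ dominates a copy of $T_{r(h)}$, so it is infinite. As there are no critical cycles, Lemma 3.6 shows that no periodic ray is isolated in $\partial\Lambda$. There are only countably many periodic rays, so by Baire's theorem there is an aperiodic $y\in\partial\Lambda$. Let $a\geq0$ be non-zero. Since $\pi_y$ is faithful, $\varphi_x(a)>0$ for some $x\sim y$. By Lemmas 4.2 and 3.4, there is $p$ such that $T_p^*aT_p$ is invertible in the corner at $T_{s(p)}$. So the hereditary subalgebra generated by $a$ contains an infinite projection. With Theorem 5.1, this shows that $\mathcal O(\Lambda)$ is a UCT Kirchberg algebra.

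Its $K_1$-group is free by Theorem 5.6. Conversely, directed graphs already realize, up to stable isomorphism, all AF algebras [Dr] and all UCT Kirchberg algebras with free $K_1$ [Sz2, Ph]. ∎

## 6. Inductive Steps

We first complete the proof of Theorem 5.1. Let $E$ be a finite graph. Call a representation of $\mathcal T(E)$ *rooted* if it is generated by a finite orthonormal set $\Xi$ with two properties. Each $\eta\in\Xi$ is fixed by some $p_u$, and each $t_e^*\eta$ is zero or a unimodular multiple of a member of $\Xi$.

**Lemma 6.1.** *Let $\sigma$ be a unital representation of $\mathcal T(E)$ on a separable Hilbert space. There is a direct sum $\sigma'$ of rooted representations on the same space such that $\sigma'(p_u)=\sigma(p_u)$ for all $u$, and $\sigma'(b)-\sigma(b)$ is compact for all $b$. These differences can be made arbitrarily small on any given finite set.*

*Proof.* Regard the path category of $E$ as an ordinal graph. For a vertex $u$, the representation $\pi_{\{u\}}$ is rooted, with $\Xi=\{\delta_{\{u\}}\}$. Each $\pi_{h,z}$ is rooted, with $\Xi$ the basis vectors at the tails of $h^\omega$.

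By Lemma 4.4, any primitive ideal not arising from these is $\ker\pi_x$ for an aperiodic infinite path $x$. Passing to a tail, we may assume $x$ returns to $r(x)$ infinitely often. Let $h$ be its prefix up to the first return. This cycle is primitive, so we may assume $h\in\mathcal C$. Since $x$ leaves $h$, Lemma 4.7 gives $\ker\pi_x\subseteq\ker\pi_{h,1}$. Since $x$ is a limit of rays $ph^\omega$, Corollary 4.3 gives the reverse inclusion. So every primitive ideal is the kernel of an irreducible rooted representation.

Two irreducible representations with the same kernel give each element the same rank. Indeed, either both images contain no non-zero compact operator, or the representations are equivalent. Theorem 2.3 therefore gives a representation $\sigma'$ with all the required properties, except that $\sigma'(p_u)$ is only close to $\sigma(p_u)$. The operator $\sum_u\sigma(p_u)\sigma'(p_u)$ is a small compact perturbation of $1$, and it intertwines $\sigma'(p_u)$ with $\sigma(p_u)$. Conjugate $\sigma'$ by its unitary part. ∎

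**Proposition 6.2.** *Statement $(*_\alpha)$ implies $(*_{\alpha+1})$.*

*Proof.* Each path in $\Lambda_{\alpha+1}$ is a finite product of members of $\Lambda_\alpha$ and $\Lambda^{\omega^\alpha}$. So we may assume $F=F_0\cup F_1$ with $F_0\subseteq\Lambda_\alpha$ and $F_1\subseteq\Lambda^{\omega^\alpha}$. Enlarge $W$ to contain the endpoints of $F_1$. By $(*_\alpha)$, there are a homomorphism $\iota:\mathcal T(E)\to A_\alpha$ and elements $b_e$ such that $\|\iota(b_e)-T_e\|<\varepsilon$ for $e\in F_0$, and each $T_w$ with $w\in W$ is a sum of projections $\iota(p_u)$.

*Step 1: perturbing the graph family.* For $w\in W$, the closed span of $\{T_g:g\in\Lambda^{\omega^\alpha}w\}$ is a Hilbert space, with $\xi^*\eta=\langle\xi,\eta\rangle T_w$. It is invariant under left multiplication by $A_\alpha$, because $kg$ and $k^{-1}g$ have length $\omega^\alpha$ whenever $k\in\Lambda_\alpha$ and they are defined.

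Let $H_w$ be the closed subspace spanned by $\iota(\mathcal T(E))T_g$ for $g\in F_1$ with $s(g)=w$. It is separable, and it contains these $T_g$ since $\iota(1)\ge T_{r(g)}$. Left multiplication gives a unital representation $\sigma_w$ of $\mathcal T(E)$ on $H_w$.

Sending the rank-one operator $\xi\langle\eta,\cdot\rangle$ to $\xi\eta^*$ defines a homomorphism $\kappa_w:\mathcal K(H_w)\to A_{\alpha+1}$. For $c\in\mathcal K(H_w)$ and $\xi\in H_w$, it satisfies
$$\iota(b)\kappa_w(c)=\kappa_w(\sigma_w(b)c),\qquad\kappa_w(c)\xi=c(\xi).\tag{6.1}$$
For $w\ne w'$ we have $H_w^*H_{w'}=0$. Choose $\sigma_w'$ by Lemma 6.1, and define
$$\theta(b)=\iota(b)+\sum_{w\in W}\kappa_w\big(\sigma_w'(b)-\sigma_w(b)\big).$$
Expanding $\theta(b)\theta(b')$ by (6.1) shows that $\theta$ is a homomorphism into $A_{\alpha+1}$. Moreover $\theta(p_u)=\iota(p_u)$, and $\theta(b)\xi=\sigma_w'(b)\xi$ for $\xi\in H_w$. We choose the perturbations so small that $\|\theta(b_e)-T_e\|<\varepsilon$ for $e\in F_0$. From now on, $p_u$ and $t_e$ denote images under $\theta$.

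Choose finitely many rooted summands of the $\sigma_w'$ so that each $T_g$ with $g\in F_1$ has distance less than $\varepsilon$ from their sum. Let $\Xi\subseteq A_{\alpha+1}$ be the union of their generating sets. Then every $T_e$ with $e\in F$ has distance less than $\varepsilon$ from $B=C^*(p,t,\Xi)$.

*Step 2: a graph family generating $B$.* The members of $\Xi$ are partial isometries with mutually orthogonal ranges. Each $\eta^*\eta$ is some $T_w$ with $w\in W$, and $\eta\eta^*\le p_{u(\eta)}$ for a vertex $u(\eta)$ of $E$. As new vertex projections take the non-zero elements among
$$q_\eta=\eta\eta^*,\qquad q_u=p_u-\sum_{u(\eta)=u}q_\eta .$$
They are mutually orthogonal. Each $p_u$ is a sum of some of them, and hence so is each $T_w$ with $w\in W$. As new edges take the non-zero elements among the following:

- (a) $t_eq_{s(e)}$, for each edge $e$ of $E$;
- (b) $t_eq_\eta$, where $u(\eta)=s(e)$ and $t_e\eta$ is orthogonal to $\Xi$;
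- (c) $\eta q$, where $q\le\eta^*\eta$ is a new vertex projection.

Each is a partial isometry whose initial projection is a new vertex projection. For $\eta\in\Xi$, the element $t_e^*\eta$ is a scalar multiple of a member of $\Xi$, so $\eta^*t_eq_{s(e)}=0$. Thus the edges (a) have range under $q_{r(e)}$. The same holds for the edges (b) by their definition. The edges (c) have range under $q_\eta$. The ranges are mutually orthogonal, because the $t_e$ have orthogonal ranges, the $\eta$ have orthogonal ranges, and the new vertex projections are orthogonal. So we have a family for a finite graph.

The algebra it generates contains each $p_u$, and each $\eta=\sum_q\eta q$. To see that it contains $t_e$, it remains to consider $t_eq_\eta$ when $t_e\eta$ is not orthogonal to some $\eta'\in\Xi$. Then $\langle t_e\eta,\eta'\rangle=\langle\eta,t_e^*\eta'\rangle$ has modulus one. So $t_e\eta=\zeta\eta'$ for some $\zeta\in\mathbb T$, and $t_eq_\eta=\zeta\eta'\eta^*$. Hence the new family generates $B$. ∎

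We now complete the proof of Theorem 5.6.

**Lemma 6.3.** *Every class outside $\partial\Lambda$ contains a line. If $h\in\mathcal C$ and $h^\omega\notin\partial\Lambda$, then $h^\omega$ and the $x_j(h)$ are lines. The lines $x_j(h)$ for distinct pairs $(h,j)$ are inequivalent.*

*Proof.* A ray outside $\partial\Lambda$ has, for some $\delta$, a tail with $L\le\omega^\delta$ and $\delta$-regular range. By Theorem 3.3, it has a further tail $y$ with $L(y)=\omega^\alpha$ and $\alpha$-regular range $v$. Since $v\Lambda^{\omega^\alpha}$ is finite, we can choose $p\in y$ so long that each member of $v\Lambda^{\omega^\alpha}$ which extends $p$ extends all of $y$. For $e\in s(p)\Lambda_\alpha$, the path $pe$ extends to such a member, so $pe\in y$. Thus $p^{-1}y$ is a line.

Tails of lines are lines, and $h^\omega$ is a tail of every ray in its class. So $h^\omega$ is a line, of level $\beta+1$ say. Applying this to its tails gives $r(g_j)\Lambda^{\omega^\beta}=\{g_j\}$ and shows that $x_j(h)$ is a line of level $\beta$.

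Suppose $x_j(h)$ and $x_{j'}(h')$ have a common tail, with range $w$. The tails of $h^\omega$ and $(h')^\omega$ starting at these positions both equal $w\Lambda_{\beta+1}$, so $h=h'$. Removing a prefix of length $\omega^\beta$ shows that the shifts of $h^\omega$ through $j$ and $j'$ letters agree. So $j=j'$ by primitivity. ∎

**Proposition 6.4.** *The kernel $I$ of $\mathcal T(\Lambda)\to\mathcal O(\Lambda)$ has $K_1(I)=0$, and $\{[\Delta_x]:x\in\mathcal R\}$ is a basis of $K_0(I)$.*

*Proof.* Let $I_\alpha$ be the ideal generated by the $\Delta_x$ for all lines $x$ of level less than $\alpha$. For a line $x$, the projection $\Delta_x$ is the indicator function of $\{y:y\subseteq x\}$. These rays lie outside $\partial\Lambda$, and all except $x$ have lower level than $x$. By Lemma 6.3, a standard representation therefore kills $I_\alpha$ exactly when its class lies in $\partial\Lambda$ or has level at least $\alpha$. By Proposition 4.5, these representations separate $\mathcal T(\Lambda)/I_\alpha$, and $I_\alpha=I$ for large $\alpha$.

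Let $x$ be a line of level $\alpha$. In a standard representation killing $I_\alpha$, the projection $\Delta_x$ has rank one if the class is $[x]$, and is zero otherwise. So $I_{\alpha+1}/I_\alpha$ is a direct sum of ideals, one for each class of level $\alpha$ outside $\partial\Lambda$, and $\Delta_x$ is full in the summand for $[x]$. The corner at $\Delta_x$ is $\mathbb C$ if $x$ is aperiodic. If $x=h^\omega$ with $h\in\mathcal C$, it is $C(\mathbb T)$, generated by the image of $T_h\Delta_x$. In both cases $K_0$ of the summand is identified with $\mathbb Z$ by the rank.

Let $\mathcal R_\alpha$ consist of the chosen lines of level less than $\alpha$, omitting those discarded on account of cycles $h$ for which $h^\omega$ has level less than $\alpha$. We prove by induction that $K_1(I_\alpha)=0$ and that $\{[\Delta_x]:x\in\mathcal R_\alpha\}$ is a basis of $K_0(I_\alpha)$. This is trivial for $\alpha=0$.

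Assume it for $\alpha$. Then there is an exact sequence
$$0\to K_1(I_{\alpha+1})\to K_1(I_{\alpha+1}/I_\alpha)\xrightarrow{\ \partial\ }K_0(I_\alpha)\to K_0(I_{\alpha+1})\to K_0(I_{\alpha+1}/I_\alpha)\to0.$$
The domain of $\partial$ is free on the cycles $h\in\mathcal C$ for which $x=h^\omega$ is a line of level $\alpha$. If there are any, then $\alpha=\beta+1$. Since $h$ permutes its ends, $T_h$ commutes with $\Delta_x$, and $T_h\Delta_x$ is an isometry in the corner at $\Delta_x$. Its defect is $T_{r(h)}-P_h$. Telescoping along $h=g_1\cdots g_m$ gives, up to sign,
$$\partial(h)=\sum_{j=1}^m[\Delta_{x_j(h)}].$$

The set $\mathcal R_\alpha$ contains all chosen lines of level $\beta$. The corresponding coordinates of an element of $K_0(I_\alpha)$ are read off in $K_0(I_\alpha/I_\beta)$. By Lemma 6.3, $\partial(h)$ has coordinate $1$ at the line discarded for $h$, and $0$ at the lines discarded for the other cycles. Thus $\partial$ is injective, and replacing each newly discarded generator by the corresponding $\partial(h)$ gives another basis of $K_0(I_\alpha)$. The exact sequence now proves the claim for $\alpha+1$.

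A generator of level $\beta$ is discarded, if at all, in passing from $I_{\beta+1}$ to $I_{\beta+2}$. It then becomes a combination of generators in $\mathcal R$ of level at most $\beta$. The claim at limit ordinals therefore follows from continuity of $K$-theory. ∎

## References

[Bl] B. Blackadar, *Shape theory for $C^*$-algebras*, Math. Scand. 56 (1985).

[CEPSS] L. O. Clark, R. Exel, E. Pardo, A. Sims and C. Starling, *Simplicity of algebras associated to non-Hausdorff groupoids*, Trans. Amer. Math. Soc. 372 (2019).

[CK] J. Cuntz and W. Krieger, *A class of $C^*$-algebras and topological Markov chains*, Invent. Math. 56 (1980).

[CN] J. Christensen and S. Neshveyev, *(Non)exotic completions of the group algebras of isotropy groups*, Int. Math. Res. Not. (2022).

[Da] K. R. Davidson, *$C^*$-algebras by example*, Fields Institute Monographs 6, 1996.

[Dr] D. Drinen, *Viewing AF-algebras as graph algebras*, Proc. Amer. Math. Soc. 128 (2000).

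[DT] D. Drinen and M. Tomforde, *Computing $K$-theory and Ext for graph $C^*$-algebras*, Illinois J. Math. 46 (2002).

[EFS] S. Evington, G. Faurot and C. Schafhauser, *The nuclear dimension of extensions and graph $C^*$-algebras*, arXiv:2611.03082.

[EK] S. Eilers and T. Katsura, *Semiprojectivity and properly infinite projections in graph $C^*$-algebras*, Adv. Math. 317 (2017).

[H1] J. B. Hume, *Characterizations of zero singular ideal in étale groupoid $C^*$-algebras via compressible maps*, arXiv:2509.07262.

[H2] J. B. Hume, *Quasi-regular representations, algebraic covers, and singular ideals*, arXiv:2612.01690.

[HS] J. H. Hong and W. Szymański, *The primitive ideal space of the $C^*$-algebras of infinite graphs*, J. Math. Soc. Japan 56 (2004).

[IW] M. Ionescu and D. P. Williams, *The generalized Effros-Hahn conjecture for groupoids*, Indiana Univ. Math. J. 58 (2009).

[J1] B. Jones, *Ordinal graphs and their $C^*$-algebras*, arXiv:2411.00206.

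[J2] B. Jones, *$C^*$-correspondences for ordinal graphs*, arXiv:2602.15148.

[Ka] T. Katsura, *On $C^*$-algebras associated with $C^*$-correspondences*, J. Funct. Anal. 217 (2004).

[KPR] A. Kumjian, D. Pask and I. Raeburn, *Cuntz-Krieger algebras of directed graphs*, Pacific J. Math. 184 (1998).

[Ku] A. Kumjian, *On certain Cuntz-Pimsner algebras*, Pacific J. Math. 217 (2004).

[MT] P. S. Muhly and M. Tomforde, *Adding tails to $C^*$-correspondences*, Doc. Math. 9 (2004).

[NS] S. Neshveyev and G. Schwartz, *Non-Hausdorff étale groupoids and $C^*$-algebras of left cancellative monoids*, Münster J. Math. 16 (2023).

[Ph] N. C. Phillips, *A classification theorem for nuclear purely infinite simple $C^*$-algebras*, Doc. Math. 5 (2000).

[Pi] M. V. Pimsner, *A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\mathbb Z$*, Fields Inst. Commun. 12 (1997).

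[Ra] I. Raeburn, *Graph algebras*, CBMS Regional Conference Series in Mathematics 103, 2005.

[Sp] J. Spielberg, *Groupoids and $C^*$-algebras for left cancellative small categories*, Indiana Univ. Math. J. 69 (2020).

[Sz1] W. Szymański, *General Cuntz-Krieger uniqueness theorem*, Internat. J. Math. 13 (2002).

[Sz2] W. Szymański, *The range of $K$-invariants for $C^*$-algebras of infinite graphs*, Indiana Univ. Math. J. 51 (2002).

[Th] H. Thiel, *Inductive limits of projective $C^*$-algebras*, J. Noncommut. Geom. 13 (2019).

[Vo] D. Voiculescu, *A non-commutative Weyl-von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976).

[WZ] W. Winter and J. Zacharias, *The nuclear dimension of $C^*$-algebras*, Adv. Math. 224 (2010).
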